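\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\EM}{\operatorname{EM}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{Defi}{Definition}

\title{A Mildly Exponential Approximation Algorithm for Counting Exact Matchings of a General Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm which estimates, within a factor $1\pm\epsilon$, the number of perfect
matchings with exactly $k$ red edges in an $n$-node graph with red and blue edges. The graph is arbitrary,
and in particular need not be bipartite. The running time is
$\exp(O(n^{10/11}\log^6 n))\,\mathrm{poly}(1/\epsilon)$, and the same bound holds for sampling such a matching.
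To our knowledge, the methods published for general graphs require time $2^{\Omega(n)}$.

The proof rests on a non-bipartite version of the Jerrum--Vazirani expander decomposition \cite{JV},
which we obtain from the dual solution of Edmonds' algorithm, and on the recent approximation scheme for
counting all perfect matchings of a graph \cite{OpenAI,LM}.
\end{abstract}

\section{Introduction}
An exact matching of a graph $G$ with red and blue edges is a perfect matching with a prescribed
number $k$ of red edges. We write $\EM(G,k)$ for the number of these. The problem of deciding whether
$\EM(G,k)>0$ was posed by Papadimitriou and Yannakakis \cite{PY}, and solved in randomized polynomial time
by Mulmuley, Vazirani and Vazirani \cite{MVV}. Much of the later work aims at removing the randomness.
Recently Du \cite{Du} announced a deterministic polynomial time algorithm for bipartite graphs, and Goel
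\cite{Goel} gave a deterministic subexponential algorithm for all graphs. These algorithms test whether
$\EM(G,k)$ vanishes. Computing its value is $\#P$-hard even when all edges are blue \cite{Valiant}.

Approximate counting of perfect matchings without colors is by now well understood. Jerrum and Sinclair
\cite{JS} gave a fully polynomial randomized approximation scheme (FPRAS) for graphs in which near-perfect
matchings outnumber perfect ones by at most a polynomial factor. Jerrum and Vazirani \cite{JV} reached all
bipartite graphs in mildly exponential time by decomposing them into expanders, and Jerrum, Sinclair and
Vigoda \cite{JSV} then found an FPRAS for the bipartite case. The general case resisted until this year,
when an FPRAS was given in \cite{OpenAI} and its proof was simplified by Liu and Meng \cite{LM}.

These results do not extend directly to exact matchings. They allow us to estimate the polynomial
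$\sum_k\lambda^k\EM(G,k)$ at any $\lambda>0$, but a given term may be negligible for every $\lambda$.
For example, take $m$ disjoint $4$-cycles with one red edge each, together with a $2m$-cycle whose edges alternate
in color. The polynomial is $(1+\lambda)^m(1+\lambda^m)$, and the term $2\lambda^m$ is never more than a
$2^{1-m}$ fraction of it. The fastest published way we know to approximate $\EM(G,k)$ in a general graph
is to compute it exactly, by interpolation from a hafnian algorithm \cite{Bjorklund,Fast}. This takes time
$2^{\Omega(n)}$.

We prove two theorems. The first gives an approximation scheme for $\EM(G,k)$ in every graph with
running time $\exp(O(n^{10/11}\log^6n))\,\mathrm{poly}(1/\epsilon)$. Thus the problem admits a strongly
subexponential algorithm. We do not obtain an FPRAS, and its existence remains open. The second theorem
is the structural result behind the first. It says that after fixing a small part of any perfect matching, the
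rest of the graph is flexible: a partly switched alternating cycle can be repaired by changing few edges.
For bipartite graphs, short repairs of this kind follow from the method of \cite{JV}. For other graphs the obstacle
is that a short alternating walk need not contain an alternating path. Cs\'oka and Lippner \cite{CL} and
Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO} overcame it for classes of regular expanders. To handle all
graphs we measure a cut by the number of edges that a perfect matching can place in it, and we follow the
dual solution of Edmonds' algorithm \cite{Edmonds} as it grows.

Several earlier ideas enter the counting argument. Gamarnik and Katz \cite{GK} estimated one coefficient of
a matching partition function by its value at a suitable activity, controlling the error through short
alternating paths. Partial switching was applied to exact matchings by Yuster \cite{Yuster}, and our way of
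counting such switchings is that of \cite{JS}. El Maalouly and Steiner \cite{ES} adjusted the number of red
edges by combining local changes. Our Lemma~\ref{lemma:fix} is a variant of a theorem of El Maalouly,
Haslebacher, Taubner and Wulf \cite{EHTW}.

Section~\ref{section:main} contains the definitions and the two theorems. Short repairs in expanders are
constructed in Section~\ref{section:expanders}, and the decomposition of a general graph in
Section~\ref{section:general}. Section~\ref{section:counting} derives the algorithm.
Section~\ref{section:conclusions} lists some open questions.

\section{Preliminaries and the main results}\label{section:main}
All graphs are simple and have at most $n$ nodes, where $n\ge4$. Constants in $O(\cdot)$ are absolute.
For a set of nodes $W$, let $\delta(W)$ be the set of edges leaving $W$. For a matching $\tau$, let
$G-\tau$ be the graph obtained by deleting the endpoints of $\tau$. We call this \emph{fixing} $\tau$.
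The number of red edges in an edge set $F$ is $r(F)$, and the \emph{distance} between $F$ and $F'$ is
$|F\sd F'|$. The partition function at activity $\lambda>0$ is
\begin{align*}
Z(\lambda,G)=\sum_M\lambda^{r(M)}=\sum_k\lambda^k\EM(G,k),
\end{align*}
where $M$ runs over the perfect matchings of $G$. The associated Gibbs distribution gives $M$ probability
$\lambda^{r(M)}/Z(\lambda,G)$. Our algorithm calls the following result as a subroutine.

\begin{theorem}[\cite{OpenAI}, see also \cite{LM}]\label{theorem:fpras}
There is a randomized algorithm which estimates the number of perfect matchings of any graph within a
factor $1\pm\epsilon$, with failure probability at most $\eta$, in time polynomial in the size of the
graph, $1/\epsilon$ and $\log(1/\eta)$.
\end{theorem}

An edge of positive integer weight $w$ can be replaced by a standard gadget of size $O(1+\log w)$. Hence
Theorem~\ref{theorem:fpras} also estimates $Z(\lambda,G)$ for rational $\lambda$, in time polynomial in the
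bit length of $\lambda$. By self-reducibility \cite{JVV} it yields a sampler for the Gibbs distribution with
total variation error $\eta$, in time polynomial in $1/\eta$ and the input size.

Let $Y,Y'$ be perfect matchings, so that $Y\sd Y'$ is a disjoint union of alternating cycles. A
\emph{hybrid} of $Y$ and $Y'$ is a set $Y\sd F$, where $F$ consists of some of these cycles and at most
one path lying in another of them.

\begin{Defi}\label{def:flexible}
A graph $H$ with a perfect matching is \emph{$L$-flexible} if the following hold.
\begin{enumerate}
\item[(a)] Every hybrid of two perfect matchings is within distance $L$ of a perfect matching.
\item[(b)] If $Y$ is a perfect matching and $\sigma$ is a subset of some perfect matching, then some perfect
matching containing $\sigma$ is within distance $L|\sigma|^2$ of $Y$.
\end{enumerate}
\end{Defi}

Our first result concerns counting.

\begin{theorem}\label{theorem:count}
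There is a randomized algorithm which, given an $n$-node graph $G$ with red and blue edges, an integer $k$
and $\epsilon\in(0,1)$, outputs a number $\hat E$ such that
\begin{align*}
(1-\epsilon)\EM(G,k)\le\hat E\le(1+\epsilon)\EM(G,k)
\end{align*}
with probability at least $3/4$, in time $\exp(O(n^{10/11}\log^6n))\,\mathrm{poly}(1/\epsilon)$. If
$\EM(G,k)>0$, then within the same time bound one can sample an exact matching from a distribution within
total variation distance $\epsilon$ of the uniform one.
\end{theorem}

By taking medians and summing over $k$, we can also count perfect matchings with at most a given number of red
edges, or with the number of red edges in a given residue class. Our second result does not involve colors.

\begin{theorem}\label{theorem:decomposition}
There is a constant $C$ with the following property. Let $G$ have at most $n$ nodes, let $X$ be a perfect
matching of $G$, and let $0<\alpha\le1$. Then there is $\tau\subset X$ with $|\tau|\le C\alpha n\log n$
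such that $G-\tau$ is $L$-flexible for $L=\lceil C\alpha^{-2}\log n\rceil$.
\end{theorem}

The algorithm never constructs this decomposition. It tries every small $\tau$.

\section{Expanders}\label{section:expanders}
Fix $\alpha\in(0,1]$. Given a graph with a perfect matching, delete all edges which lie in no perfect matching.
We call the connected components of what remains the \emph{pieces} of the graph. The perfect matchings of the
graph are exactly the unions of perfect matchings of its pieces. Throughout this section $K$ is a piece
with $h$ nodes.

A \emph{frame} in $K$ is a pair $(I,\B)$, where $I$ is a set of nodes and $\B$ is a family of at least $|I|$
sets of nodes of odd size, disjoint from each other and from $I$. Its \emph{support} is the union of $I$ and
the members of $\B$. An edge is \emph{stray} if it leaves a member of $\B$ and its other end is not in $I$.
The \emph{leakage} of the frame is the largest number of stray edges in a perfect matching of $K$.

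\begin{Defi}
The piece $K$ is an \emph{$\alpha$-expander} if for every set $W$ of at most $h/2$ nodes some perfect matching
has at least $\alpha|W|$ edges in $\delta(W)$. It is \emph{cohesive} if every frame with support larger than
$h/2$ and leakage at most $\alpha h$ has a member larger than $h/2$. A graph with a perfect matching is
\emph{skeletal} if deleting some set $I$ of nodes leaves at least $|I|$ odd components, and no component with
more than $1/\alpha$ nodes.
\end{Defi}

In a skeletal graph every perfect matching sends one edge from each odd component to $I$. So there are
exactly $|I|$ odd components, and these edges cover $I$. The goal of this section is the following.

\begin{prop}\label{prop:expanders}
If $K$ is an $\alpha$-expander and is cohesive or skeletal, then $K$ is $O(\alpha^{-2}\log n)$-flexible.
\end{prop}

We start with a count which is used again in the next section.

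\begin{lemma}\label{lemma:frame}
Let $(I,\B)$ have leakage at most $m$ and let $M$ be a perfect matching. Then at least $|I|-3m$ members of $\B$
are left by exactly one edge of $M$, with this edge ending in $I$. Moreover, at most $4m$ edges of $M$ leave the
support.
\end{lemma}

\begin{proof}
Let $g$ be the number of members left by no stray edge of $M$, so that $g\ge|I|-2m$. Each of them sends an odd
number of edges of $M$ to $I$. If $p$ of them send at least three, then $g+2p\le|I|$, and so $p\le m$. Hence
$g-p\ge|I|-3m$. An edge of $M$ leaving the support is stray, or is incident to one of the at most $3m$ remaining
nodes of $I$.
\end{proof}

We now recall Edmonds' search \cite{Edmonds}, \cite[Chapter 26]{Schrijver}. Let $S$ be a set of $f\ge1$ nodes
of $K$, and let $N$ be a matching of $J=K-S$ covering all nodes of $J$ but one, the root $a$. Give cost
$c(e)=0$ to the edges of $N$ and cost $1$ to the other edges. The search maintains an alternating tree, with a
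set $I_t$ of inner nodes and a family $\B_t$ of blossoms at time $t\ge0$. Single outer nodes count as
blossoms. It also maintains dual values $z_A$ on odd sets $A$. The \emph{slack} of an edge $e$ of $J$ is
$c(e)-\sum_{A:e\in\delta(A)}z_A$.

Initially $I_0=\emptyset$, $\B_0=\{\{a\}\}$ and $z=0$. The value $z_B$ increases at unit rate for $B\in\B_t$,
and $z_{\{v\}}$ decreases at unit rate for $v\in I_t$. When the slack of an edge from a blossom to a node $u$
outside the tree reaches zero, $u$ becomes inner and its mate becomes a new blossom. When the slack of an edge
between two blossoms reaches zero, the blossoms and inner nodes on the cycle it closes in the tree merge into
one blossom. No augmentation occurs, because $a$ is the only uncovered node. No blossom is expanded, because
the inner elements of the tree are always single nodes.

Let $O_t$ be the union of the blossoms, let $W_t=O_t\cup I_t$, and let $\pi(v)=\sum_{A\ni v}z_A$. The standard
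invariants of the search are as follows.
\begin{enumerate}
\item[(E1)] The pair $(I_t,\B_t)$ is a frame with $|\B_t|=|I_t|+1$. The sets $O_t,W_t$ only grow, and blossoms
only merge. No edge of $N$ leaves $W_t$, and every inner node has its mate in $O_t$. Thus $|W_t|\le2|O_t|$.
\item[(E2)] Slacks are non-negative, $z_A\ge0$ for $|A|\ge3$, $\sum_Az_A=t$ and $|\pi(v)|\le t$. A set with
$z_A\ne0$ is a single inner node or lies within a blossom. The slack of a stray edge of $J$ decreases at rate at
least one.
\item[(E3)] For each $v\in O_t$ there is an even $N$-alternating path $P_v$ from $a$ to $v$ within $W_t$ such that
$N_v=N\sd P_v$ consists of edges of slack zero. If $A$ is a single node of $J$, or a present or former blossom, then
$|N_v\cap\delta(A)|$ is $0$ when $v\in A$ and $1$ otherwise.
\end{enumerate}
Summing the dual values over the edges of $N_v$ gives $c(N_v)=t-\pi(v)$. Therefore
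\begin{align}\label{eq:length}
|P_v|=2(t-\pi(v))\le4t.
\end{align}

We call the search \emph{exhausted} if no edge of $J$ is stray. The tree then stops changing. In this case the
$|I_t|+1$ blossoms have all their outside neighbors in $J$ in the set $I_t$. Hence every $v$ for which $J-v$ has a
perfect matching lies in $O_t$. On the other hand,
\begin{align}\label{eq:time}
t\le|O_t|+1\le2|O_t|\qquad\text{if the search is not exhausted at time $t$.}
\end{align}
Indeed, $|P_v|\le|W_t|\le2|O_t|$, so (\ref{eq:length}) gives $\pi(v)\ge t-|O_t|$ on $O_t$. If this exceeded $1$, a
stray edge $uv$ of $J$ would have slack at most $1-\pi(u)-\pi(v)<0$.

Next we regard $(I_t,\B_t)$ as a frame in all of $K$. Its leakage is small whenever the search makes little
progress.

\begin{lemma}\label{lemma:leakage}
Let $\theta=64f/\alpha$. For every $t\ge0$, the leakage of $(I_{t+\theta},\B_{t+\theta})$ is at most
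\begin{align*}
f+|O_{t+\theta}\setminus O_t|+\frac{\alpha}{16}|O_t|.
\end{align*}
\end{lemma}

\begin{proof}
If the search is exhausted at time $t$, then every stray edge meets $S$ and the leakage is at most $f$. Suppose it is
not. Let $M$ be a perfect matching of $K$, and let $M'$ be the set of its edges which lie in $J$ and meet $W_t$. Since
$M$ has one edge at each node and at least one edge leaving each odd set, (E2) gives
$\sum_Az_A|M\cap\delta(A)|\ge t\ge0$ at time $t$. The edges of $M\setminus M'$ which contribute to this sum join a node
$v\in W_t$ to $S$, and each contributes $\pi(v)\le t$. Using (\ref{eq:time}), the total slack of $M'$ at time $t$ is thus
\begin{align*}
c(M')-\sum_Az_A|M'\cap\delta(A)|\le|W_t|+ft\le4f|O_t|.
\end{align*}

Consider an edge of $M$ which is stray at time $t+\theta$ and meets neither $S$ nor $O_{t+\theta}\setminus O_t$. One of
its ends is in $O_t$. The other end is either outside $W_{t+\theta}$, or is in $O_t$ and lies in a different blossom at
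time $t+\theta$. In both cases the edge is stray during all of $[t,t+\theta]$. So it belongs to $M'$ and has slack at
least $\theta$ at time $t$. There are at most $4f|O_t|/\theta=\alpha|O_t|/16$ such edges.
\end{proof}

\begin{lemma}\label{lemma:growth}
Let $K$ be an $\alpha$-expander. There is $T=O(f\alpha^{-2}\log n)$, depending only on $f,\alpha,n$, such that at time
$T$ the search is exhausted or $|W_T|>h/2$. If in addition $K$ is cohesive and $f\le\alpha h/4$, then at time $T$ the
search is exhausted or has a blossom larger than $h/2$.
\end{lemma}

\begin{proof}
Suppose that the search is not exhausted at a time $t\ge\theta$, and that $|W_{t+\theta}|\le h/2$. By (\ref{eq:time}) we
have $f\le\alpha|O_t|/32$. Expansion of $W_{t+\theta}$, together with Lemmas~\ref{lemma:frame} and~\ref{lemma:leakage}, gives
\begin{align*}
\alpha|O_t|\le\alpha|W_{t+\theta}|\le4|O_{t+\theta}\setminus O_t|+\frac38\alpha|O_t|.
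\end{align*}
Hence $|O_{t+\theta}|\ge(1+\alpha/8)|O_t|$. This can hold for only $O(\alpha^{-1}\log n)$ consecutive intervals of length
$\theta$. So by a time $T_1=O(\theta\alpha^{-1}\log n)$ the search is exhausted or $|W_{T_1}|>h/2$.

Put $T=T_1+\lceil4/\alpha\rceil\theta$, and suppose the search is not exhausted at time $T_1$. During one of the next
$\lceil4/\alpha\rceil$ intervals, $O_t$ gains at most $\alpha h/4$ nodes. If $f\le\alpha h/4$, then by
Lemma~\ref{lemma:leakage} the frame at the end of that interval has leakage at most $\alpha h$. Its support is larger
than $h/2$. If $K$ is cohesive, one of its blossoms is therefore larger than $h/2$.
\end{proof}

\begin{lemma}\label{lemma:cohesive}
Let $K$ be a cohesive $\alpha$-expander, and suppose $K-S_0$ has a perfect matching. Then every matching $N$ of $K-S_0$
which misses exactly two nodes is within distance $O((|S_0|+1)\alpha^{-2}\log n)$ of a perfect matching of $K-S_0$.
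\end{lemma}

\begin{proof}
Let $a,a'$ be the missed nodes and put $f=|S_0|+1$. We may assume $f\le\alpha h/4$, since any two matchings are within
distance $h$. Run the search in $K-S_0-a'$ from the root $a$ until the time $T$ of Lemma~\ref{lemma:growth}.

Suppose it is exhausted. Let $v$ be the mate of $a'$ in some perfect matching of $K-S_0$. Then $v\in O_T$, and
$N_v\cup\{va'\}$ is a perfect matching of $K-S_0$ within distance $4T+1$ of $N$.

Otherwise there is a blossom $B$ with $|B|>h/2$. By (E3) and (\ref{eq:length}), for each $w\in B$ the matching $N_w$ is
within distance $4T$ of $N$, has no edge leaving $B$, and matches $B\setminus\{w\}$ inside $B$. Pick any $v\in B$, and run
a second search until time $T$, now in $K-S_0-v$, with the matching $N_v$ and the root $a'$. If it is exhausted, we
finish as before, starting from $N_v$.

If it is not, its tree has more than $h/2$ nodes and so contains a node of $B$. The $N_v$-mate of that node is also in
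$B$, and one of the two lies in a blossom of the second search. Thus an $N_v$-alternating path with at most $4T$ edges
leads from $a'\notin B$ into $B$. Let $P$ be its initial segment up to its first node $w\in B$. The last edge of $P$ is not
in $N_v$, because no edge of $N_v$ leaves $B$. Take $N_v\sd P$ and replace its edges inside $B$ by the edges of $N_w$
inside $B$. The result is a perfect matching of $K-S_0$ within distance $16T$ of $N$.
\end{proof}

For skeletal pieces we use the bipartite argument of \cite{JV}, allowing for deleted nodes. We write $\Gamma(A)$ for the
set of neighbors of $A$.

\begin{lemma}\label{lemma:bipartite}
Let $Q$ be a bipartite graph with two classes of size $m$, in which $|\Gamma(A)|\ge(1+\alpha)|A|$ for every subset $A$ of
either class with $|A|\le m/2$. If $Q-S$ has a perfect matching, then every non-perfect matching of $Q-S$ has an augmenting
path of length $O((|S|+\log n)/\alpha)$.
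\end{lemma}

\begin{proof}
Let $A_j$ be the set of nodes of the first class which are reached in $Q-S$ from an uncovered node of that class by an
alternating path with at most $2j$ edges. Unless there is an augmenting path with at most $2j+1$ edges, all nodes of
$\Gamma(A_j)\setminus S$ are covered, and so $|A_{j+1}|\ge1+|\Gamma(A_j)\setminus S|$. We have
$|\Gamma(A_j)\setminus S|\ge|A_j|$ by Hall's condition in $Q-S$. We also have
$|\Gamma(A_j)\setminus S|\ge(1+\alpha/2)|A_j|$ when $2|S|/\alpha\le|A_j|\le m/2$. Hence for some
$j=O((|S|+\log n)/\alpha)$ either we have the required path or $|A_j|>m/2$. The same holds for the analogous sets $A_j'$ in
the second class. If both are larger than $m/2$, then $\Gamma(A_j)\setminus S$ meets $A_j'$. This gives an alternating walk
with at most $4j+1$ edges between uncovered nodes of opposite classes. In a bipartite graph such a walk contains an
augmenting path.
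\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expanders}]
Every hybrid has the form $T=Y\sd P$, where $Y$ is a perfect matching and $P$ is a path, possibly empty, in a
$Y$-alternating cycle.

First let $K$ be cohesive. Discard the end edges of $P$ which are not in $Y$. This turns $T$ into a perfect matching or a
matching missing two nodes, and Lemma~\ref{lemma:cohesive} with $S_0=\emptyset$ proves (a). For (b), insert the edges of
$\sigma$ one at a time. If the next edge is not in the current perfect matching, remove the two edges which meet it. Then apply
Lemma~\ref{lemma:cohesive}, with $S_0$ the set of endpoints of this edge and of the edges inserted before. Each insertion
changes $O(|\sigma|\alpha^{-2}\log n)$ edges.

Now let $K$ be skeletal. We may assume $h>1/\alpha$, so the set $I$ of the definition is non-empty. Let $\B$ be the family of
odd components of $K-I$. The graph $K$ is connected and each of its edges lies in a perfect matching. Hence $K-I$ has no even
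component, and every edge meets exactly one member of $\B$. A \emph{block} at $B\in\B$ is a matching which covers precisely
$B$ and one node of $I$. It has at most $1/\alpha$ edges. The perfect matchings of $K$ are the unions of one block at each
$B$, using distinct nodes of $I$. Let $Q$ be the bipartite graph on $I$ and $\B$ which joins $i$ to $B$ if some block at $B$
uses $i$.

Let $A$ be a subset of one class of $Q$, containing at most half of that class. Let $W$ be the set of nodes of $K$ which
corresponds to $A\cup\Gamma(A)$. Every perfect matching of $K$ has exactly $|\Gamma(A)|-|A|$ edges leaving $W$. Both $W$
and its complement have at least $|A|$ nodes. Since $K$ is an $\alpha$-expander, Lemma~\ref{lemma:bipartite} applies to $Q$.
Consequently, if $Q-S$ has a perfect matching, a system of disjoint blocks which avoids $S$ and lacks $p$ members of
$\B\setminus S$ can be completed by changing
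\begin{align}\label{eq:blocks}
O\big(p(|S|+\log n)\alpha^{-2}\big)
\end{align}
edges of $K$.

For (a), observe that $T$ has degree one at all nodes other than the ends of $P$, and degree at most two at these ends. At most two
edges of $T$ leave any $B\in\B$, because $T$ lies in the union of two perfect matchings. If $B$ contains no end of $P$, then by
parity exactly one edge leaves it, and the edges of $T$ meeting $B$ form a block. Discard the edges at the members which contain
an end of $P$, or which are joined by $T$ to an end of $P$ lying in $I$. This affects at most four members and leaves a system
of disjoint blocks. Now use (\ref{eq:blocks}) with $S=\emptyset$ and $p\le4$.

For (b), take a perfect matching containing $\sigma$, and keep its blocks at the members met by $\sigma$. They occupy a set $S$ of
at most $2|\sigma|$ nodes of $Q$, and $Q-S$ has a perfect matching. Keep also the blocks of $Y$ which avoid $S$. Then use
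(\ref{eq:blocks}) with $p\le|\sigma|$.
\end{proof}

\section{General graphs}\label{section:general}
We prove Theorem~\ref{theorem:decomposition} by fixing edges of $X$ until Proposition~\ref{prop:expanders} applies to every
piece. The next lemma is the tool for doing so. It is close to the main theorem of \cite{EHTW}. We include a proof because we
need the fixed edges to belong to the given matching.

\begin{lemma}\label{lemma:fix}
Let $w$ be integer edge weights, and let the weight of the perfect matching $X$ exceed the minimum by $g$. Then there is
$\tau\subset X$ with $|\tau|\le3g$ such that $X$ has minimum weight among the perfect matchings containing $\tau$.
\end{lemma}

\begin{proof}
Edmonds' linear program for minimum weight perfect matching has a half-integral optimal dual solution
\cite[Section 25.4]{Schrijver}. That is, there are $z_A\in\frac12\mathbb Z$ on odd sets, non-negative for $|A|\ge3$, such that
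$\bar w(e)=w(e)-\sum_{A:e\in\delta(A)}z_A\ge0$ for every edge and $\sum_Az_A$ is the minimum weight. For any perfect matching $M$,
\begin{align}\label{eq:excess}
w(M)-\sum_Az_A=\sum_{e\in M}\bar w(e)+\sum_{|A|\ge3}z_A\big(|M\cap\delta(A)|-1\big).
\end{align}
Let $\tau$ consist of the edges of $X$ with $\bar w(e)>0$, and of all edges of $X\cap\delta(A)$ for every $A$ with $z_A>0$ and
$|X\cap\delta(A)|\ge3$. An edge of the first kind contributes at least $1/2$ to (\ref{eq:excess}) for $M=X$. A set of the second
kind contributes at least $|X\cap\delta(A)|/3$. Hence $|\tau|\le3g$. If $M\supset\tau$, then every positive term of
(\ref{eq:excess}) for $X$ is at least as large for $M$.
\end{proof}

\begin{coro}\label{coro:remove}
Suppose every perfect matching has at most $m$ edges in a set $D$. Then every perfect matching $X$ has a subset $\tau$ with
$|\tau|\le3m$ such that no perfect matching of $G-\tau$ has an edge in $D$.
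\end{coro}

\begin{proof}
Apply Lemma~\ref{lemma:fix} with weight $-1$ on $D$ and $0$ elsewhere, so that $g\le m-|X\cap D|$. Then add $X\cap D$ to $\tau$.
A perfect matching containing $\tau$ contains $X\cap D$, and has at most $|X\cap D|$ edges in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:decomposition}]
We first note that being skeletal is inherited. Fixing part of a perfect matching preserves it, because each deleted node of $I$
changes the parity of one odd component and the others keep their parity. Deleting edges preserves it too, as long as a perfect
matching remains. Finally, each connected component of a skeletal graph is skeletal. Indeed, it contains at most as many odd
components as nodes of $I$, and the totals are equal. In particular the pieces of a skeletal graph are skeletal.

Starting from $\tau=\emptyset$, we enlarge $\tau\subset X$ in steps. For a node $v$ of $G-\tau$, let $K(v)$ be the piece containing it.
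Define
\begin{align*}
\Phi=\sum_{v}\Big(\log_2|K(v)|+\mathbf 1[\,K(v)\text{ is not skeletal}\,]\Big),
\end{align*}
where $|K(v)|$ is the number of nodes. Initially $\Phi=O(n\log n)$. Enlarging $\tau$ only splits pieces, so no term increases. The
term of a deleted node, which was at least $1$, disappears. Let $K$ be a piece with $h$ nodes. The edges of $X$ in $K$ form a perfect
matching of $K$. We use two kinds of steps.

\emph{The piece is not an $\alpha$-expander.} Then there is a non-empty $W$ with $|W|\le h/2$ such that every perfect matching of $K$ has
fewer than $\alpha|W|$ edges in $\delta(W)$. Apply Corollary~\ref{coro:remove} in $K$ with $D=\delta(W)$. We fix at most $3\alpha|W|$
edges, and each surviving node of $W$ now lies in a piece contained in $W$. So $\Phi$ drops by at least $|W|$.

\emph{The piece is neither cohesive nor skeletal.} Then there is a frame $(I,\B)$ with support larger than $h/2$, leakage at most
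$\alpha h$, and no member larger than $h/2$. Let $\tau_1$ be given by Corollary~\ref{coro:remove} for the set of stray edges. Call a member
\emph{good} if it has at most $1/\alpha$ nodes, is left by exactly one edge of $X$, and this edge ends in $I$. At most $\alpha h$ members
have more than $1/\alpha$ nodes. So by Lemma~\ref{lemma:frame} at least $|I|-4\alpha h$ members are good. Let $\tau_2$ be the set of
edges of $X$ which meet $I$ and do not come from a good member. We fix $\tau_1\cup\tau_2$, which has at most $7\alpha h$ edges.

Let $I'$ be the set of surviving nodes of $I$. They are matched by $X$ into distinct good members. Let $\B'$ consist of the surviving parts
of these members. Each has lost only endpoints of internal edges of $X$, so it is still odd. No perfect matching of $K-(\tau_1\cup\tau_2)$
has a stray edge. Every such matching therefore sends an edge from each set of $\B'$ to $I'$, and these edges cover $I'$. Thus
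$I'\cup\bigcup\B'$ is a union of pieces, and these pieces are skeletal. Any other new piece avoids $I$ and has no stray edge. It lies
within one member of $\B$ or outside the support, and so has at most $h/2$ nodes. Hence the term of every node of $K$ drops by at least $1$,
and $\Phi$ drops by at least $h$.

In each step the number of fixed edges is at most $7\alpha$ times the drop of $\Phi$. So the process ends with $|\tau|=O(\alpha n\log n)$. At
that point every piece satisfies the hypothesis of Proposition~\ref{prop:expanders}, and is $L$-flexible for a large enough $C$. Then so is
$G-\tau$. Property (a) passes to $G-\tau$ because the path of a hybrid lies in a single piece. Property (b) passes because
$\sum_K|\sigma\cap E(K)|^2\le|\sigma|^2$.
\end{proof}

\section{Counting exact matchings}\label{section:counting}
We show that, once a small part of an exact matching is fixed, the partition function at some activity is not much larger than the term we want.
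The first lemma comes within $L$ of a target number of red edges. The second removes the remaining error.

\begin{lemma}\label{lemma:window}
Let $H$ be $L$-flexible, and let $r_{\min},r_{\max}$ be the least and largest numbers of red edges in its perfect matchings. Let $j$ and
$\Delta\ge1$ be integers with $r_{\min}+\Delta\le j\le r_{\max}-\Delta$. Then there is $\lambda$ with $|\log\lambda|\le(n\log n)/\Delta$
such that
\begin{align*}
\lambda^{-j}Z(\lambda,H)\le8n^{4L+1}e^{L|\log\lambda|}\sum_{|i-j|\le L}\EM(H,i).
\end{align*}
\end{lemma}

\begin{proof}
By continuity there is $\lambda$ for which the events $r<j$ and $r\ge j$ both have Gibbs probability $1/2$. There are at most $n^n/2$ perfect
matchings. If $\lambda\ge1$, the first event has probability at most $n^n\lambda^{-\Delta}/2$. If $\lambda\le1$, the second has probability at
most $n^n\lambda^{\Delta}/2$. This gives the bound on $|\log\lambda|$.

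Consider perfect matchings $Y,Y'$ with $r(Y)<j\le r(Y')$. List the edges of $Y\sd Y'$ cycle by cycle, going around each cycle, by a rule which
depends only on the set $Y\sd Y'$. Let $F_i$ be the set of the first $i$ edges. As $i$ increases, $r(Y\sd F_i)$ passes from $r(Y)$ to $r(Y')$ in
steps of size at most one. So the hybrid $T=Y\sd F_i$ has $r(T)=j$ for some $i$. The hybrid $T'=Y'\sd F_i$ then has $r(T')=r(Y)+r(Y')-j$.
Choose perfect matchings $M,M'$ within distance $L$ of $T,T'$ respectively. Then
\begin{align*}
|r(M)-j|\le L,\qquad\lambda^{r(Y)+r(Y')}\le e^{L|\log\lambda|}\lambda^j\lambda^{r(M')}.
\end{align*}
Given $(M,M')$, there are at most $n^{4L}$ possibilities for $(T,T')$ and at most $2n$ for $i$. These determine $Y\sd Y'=T\sd T'$, then $F_i$,
and then $(Y,Y')$. Summing over all pairs $(Y,Y')$ we get
\begin{align*}
\frac14Z(\lambda,H)^2\le2n^{4L+1}e^{L|\log\lambda|}\lambda^jZ(\lambda,H)\sum_{|i-j|\le L}\EM(H,i).
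\end{align*}
\end{proof}

In the next lemma, congruence modulo $0$ means equality.

\begin{lemma}\label{lemma:reserve}
Let $X$ be a perfect matching of $G$ and let $L\ge2$ be an integer. There are $\gamma\subset X$ with $|\gamma|\le16L^5$ and an integer $d\ge0$
with the following properties.
\begin{enumerate}
\item[(i)] If $\gamma\subset\tau\subset X$ and $G-\tau$ is $L$-flexible, then all perfect matchings of $G-\tau$ have the same number of red edges
modulo $d$.
\item[(ii)] If $d>0$, there is an integer $c=O(L^4\log L)$ in absolute value such that every multiple $x$ of $d$ with $|x-c|\le L$ equals
$r(\gamma')-r(\gamma)$ for some matching $\gamma'$ covering the same nodes as $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{switch} is a triple $(\mu,\mu^0,\mu^1)$ of matchings covering the same nodes, such that $\mu\subset X$, $|\mu|\le2L^3$ and
$|r(\mu^1)-r(\mu^0)|\le L$. Its \emph{step} is $r(\mu^1)-r(\mu^0)$, and its \emph{shift} is $r(\mu^0)-r(\mu)$. Take a maximal family of
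node-disjoint switches with non-zero steps, subject to no step occurring more than $4L$ times. Let $\gamma$ be the union of their matchings $\mu$.
Then $|\gamma|\le2L\cdot4L\cdot2L^3$. Let $A$ be the set of steps which occur exactly $4L$ times. Put $d=\gcd A$, with $d=0$ if $A$ is empty. By
maximality, every switch in $G-\gamma$ has its step in $A\cup\{0\}$.

To prove (i), let $H=G-\tau$ and $X_H=X\setminus\tau$. Any two perfect matchings of $H$ are joined by a sequence of hybrids in which consecutive
terms differ in one edge. By Definition~\ref{def:flexible}(a), they are joined by a sequence of perfect matchings in which consecutive terms are at
distance at most $2L+1$. Let $Y,Y'$ be consecutive terms. The matchings $\sigma=Y\setminus Y'$ and $\sigma'=Y'\setminus Y$ cover the same nodes and
have at most $L$ edges each. By Definition~\ref{def:flexible}(b), some perfect matching $X'\supset\sigma$ of $H$ is within distance $L^3$ of $X_H$.
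Put $X_0=(X_H\cap X')\setminus\sigma$ and
\begin{align*}
\mu=X_H\setminus X_0,\qquad\mu^0=X'\setminus X_0,\qquad\mu^1=(\mu^0\setminus\sigma)\cup\sigma'.
\end{align*}
Since $|\mu|\le L^3/2+L$, this is a switch in $H$, and its step is $r(Y')-r(Y)$. Hence $r(Y')\equiv r(Y)\pmod d$.

To prove (ii), choose $A'\subset A$ with $\gcd A'=d$ and $|A'|\le1+\log_2L$. This is possible since each element which lowers the gcd at least
halves it. Any $d$ integers have a non-empty subcollection with sum divisible by $d$, and $d\le L$. Extracting such subcollections repeatedly, we
select for each $a\in A'$ at least $3L$ switches of step $a$ whose total shift is divisible by $d$. Replace $\mu$ by $\mu^0$ in all selected switches.
This changes $r(\gamma)$ by a multiple $c_0$ of $d$, with $|c_0|\le8L^4|A'|$. By passing from $\mu^0$ to $\mu^1$ in some of them, we can realize
every change
\begin{align*}
c_0+\sum_{a\in A'}x_aa,\qquad0\le x_a\le3L.
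\end{align*}

Pick $q\in A'$ and set $c=c_0+2Lq$. Let $x$ be a multiple of $d$ with $|x-c|\le L$. The elements of $A'\setminus\{q\}$ generate the group
$d\mathbb Z/q\mathbb Z$, which has at most $|q|$ elements. So $x-c_0\equiv y\pmod q$ for a sum $y$ of fewer than $|q|$ of them, with repetitions
allowed. Then $|x-c-y|\le L+(|q|-1)L=|q|L$. Consequently $x_q=(x-c_0-y)/q$ is an integer between $L$ and $3L$, and $x=c_0+y+x_qq$ is one of the
changes above.
\end{proof}

\begin{prop}\label{prop:term}
For sufficiently large $n$ there is $s=O(n^{10/11}\log^5n)$ such that the following holds. For every perfect matching $X$ of $G$ with $r(X)=k$ there
are $\tau\subset X$ with $|\tau|\le s$ and $\lambda\in[n^{-n},n^n]$ such that
\begin{align}\label{eq:term}
\lambda^{-r(X\setminus\tau)}Z(\lambda,G-\tau)\le e^{s}\EM(G,k).
\end{align}
\end{prop}

\begin{proof}
Set $\alpha=n^{-1/11}$ and $\Delta=\lceil n^{10/11}\rceil$. Let $L=O(n^{2/11}\log n)$ be as in Theorem~\ref{theorem:decomposition}, which we may assume is
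at least $2$. Take $\gamma$ and $d$ from Lemma~\ref{lemma:reserve}. Then apply Theorem~\ref{theorem:decomposition} to $G-\gamma$ and $X\setminus\gamma$,
obtaining $\tau_0$. Put $\tau=\gamma\cup\tau_0$, $H=G-\tau$ and $k'=r(X\setminus\tau)$. The graph $H$ is $L$-flexible, and
\begin{align*}
|\tau|=O(L^5+\alpha n\log n)=O(n^{10/11}\log^5n).
\end{align*}
Let $r_{\min},r_{\max}$ refer to $H$.

Suppose first that $k'\le r_{\min}+2\Delta$. By Lemma~\ref{lemma:fix} we can add at most $6\Delta$ edges of $X$ to $\tau$ so that $X\setminus\tau$ has the
fewest red edges among the perfect matchings of $G-\tau$. Take $\lambda=n^{-n}$. The matchings attaining this minimum extend by $\tau$ to distinct exact
matchings of $G$, and each contributes $1$ to the left side of (\ref{eq:term}). All other matchings contribute at most $n^n\lambda=1$ in total. So the left side
is at most $\EM(G,k)+1\le2\EM(G,k)$. The case $k'\ge r_{\max}-2\Delta$ is symmetric, with $\lambda=n^n$.

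In the remaining case $r$ is not constant on the perfect matchings of $H$, so $d>0$ by Lemma~\ref{lemma:reserve}(i). Let $c$ be as in part (ii) of that lemma
and put $j=k'-c$. For large $n$ we have $|c|=O(n^{8/11}\log^5n)\le\Delta$. Thus Lemma~\ref{lemma:window} applies to $j$, and gives $\lambda$ with
$|\log\lambda|\le n^{1/11}\log n$.

Let $Y$ be a perfect matching of $H$ with $|r(Y)-j|\le L$. Then $x=k'-r(Y)$ is a multiple of $d$, and $|x-c|\le L$. With the corresponding $\gamma'$, the
perfect matching $\gamma'\cup\tau_0\cup Y$ of $G$ has $r(\tau)+x+r(Y)=k$ red edges. Distinct $Y$ give distinct exact matchings. Hence
$\sum_{|i-j|\le L}\EM(H,i)\le\EM(G,k)$, and Lemma~\ref{lemma:window} yields
\begin{align*}
\lambda^{-k'}Z(\lambda,H)\le8n^{4L+1}e^{(L+|c|)|\log\lambda|}\EM(G,k)=\exp\big(O(n^{9/11}\log^6n)\big)\EM(G,k).
\end{align*}
This proves (\ref{eq:term}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:count}]
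We may assume that $n$ is large and that $G$ has a perfect matching. We use importance sampling from a mixture, in the manner of Karp, Luby and Madras
\cite{KLM}. Let $\mathcal I$ be the set of pairs $(\tau,\lambda)$ such that $\tau$ is a matching with at most $s$ edges, $G-\tau$ has a perfect matching, and
$\lambda=(1+1/n)^i$ for an integer $i$ with $|i|\le n^3$. This set has size $\exp(O(s\log n))$ and can be listed in comparable time.

Generate a perfect matching of $G$ by choosing $(\tau,\lambda)\in\mathcal I$ uniformly, and adding to $\tau$ a Gibbs sample from $G-\tau$ at activity
$\lambda$. The probability of obtaining $M$ is
\begin{align*}
p(M)=\frac1{|\mathcal I|}\sum_{(\tau,\lambda)\in\mathcal I:\ \tau\subset M}\frac{\lambda^{r(M\setminus\tau)}}{Z(\lambda,G-\tau)}.
\end{align*}
Rounding the activity in Proposition~\ref{prop:term} to a power of $1+1/n$ changes the left side of (\ref{eq:term}) by a factor of at most $(1+1/n)^{n/2}\le2$.
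So with $R=2e^s|\mathcal I|$, every exact matching $X$ satisfies $1/p(X)\le R\,\EM(G,k)$. The random variable $V=\mathbf 1[r(M)=k]/p(M)$ therefore has
\begin{align*}
\mathbb E\,V=\EM(G,k),\qquad\mathbb E\,V^2\le R\,\EM(G,k)^2.
\end{align*}
By Chebyshev's inequality, the mean of $m=\lceil400R/\epsilon^2\rceil$ independent copies of $V$ is within a factor $1\pm\epsilon/4$ of $\EM(G,k)$ with
probability at least $0.96$.

The algorithm computes this mean with two approximations, both supplied by Theorem~\ref{theorem:fpras}. It estimates all the values $Z(\lambda,G-\tau)$ within a
factor $1\pm\epsilon/4$, with total failure probability at most $0.01$. This changes each $1/p(M)$ by a factor within $1\pm\epsilon/4$. It also draws each Gibbs
sample with total variation error at most $1/(100m)$, so that all $m$ samples can be coupled to exact ones with probability at least $0.99$. The output is then
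within a factor $1\pm\epsilon$ of $\EM(G,k)$ with probability more than $3/4$. The running time is polynomial in $n$, $R$ and $1/\epsilon$, which is the stated
bound.

Finally, the exact matchings containing an edge $e$ correspond to the perfect matchings of $G-\{e\}$ with $k-r(\{e\})$ red edges. So the problem is
self-reducible, and the sampler follows from the counting algorithm with polynomial overhead \cite{JVV}.
\end{proof}

\section{Conclusions}\label{section:conclusions}
We have shown that the exact matchings of any graph can be approximately counted and sampled in time $\exp(O(n^{10/11}\log^6n))$ for fixed accuracy. The main
step was an expander decomposition which provides short repairs in the presence of blossoms. The exponent comes from balancing the $O(\alpha n\log n)$ edges
fixed by the decomposition against the $O(L^5)$ edges reserved in Lemma~\ref{lemma:reserve}, and we see no reason to believe it is optimal.

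The principal question left open is whether there is an FPRAS. Our method cannot give one, since it enumerates the fixed edges. The decision algorithm of
\cite{MVV} avoids this enumeration by algebraic means, and it would be interesting to combine it with sampling. One may also ask for an extension to several colors,
or to arbitrary non-negative edge weights. The first would need a substitute for the two extreme cases in Proposition~\ref{prop:term}. The second would need repairs
which are light as well as short.

\end{document}
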